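\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proofclaim}{\par\noindent{\it Proof of the claim}. }{\hfill$\lozenge$\par\medskip}
\newcommand{\Ra}{\Rightarrow}

\begin{document}
\title{Infinitely many 4-dicritical tournaments,\\ and the densest dicritical digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Havet, H\"orsch and Picasarri-Arrieta showed that only two tournaments are $3$-dicritical. They conjectured that, for every $k\geq 4$, only finitely many semi-complete digraphs are $k$-dicritical. We prove that $k=3$ is the last finite case: for every $k\geq 4$, there is a $k$-dicritical tournament of every sufficiently large order. This completes the answer to a question of Aboulker. It also refutes, for each $k\geq 4$, both their conjecture and the density conjecture of Hoshino and Kawarabayashi. We then solve the directed version of Erd\H{o}s' problem on dense critical graphs: for every $k\geq 4$, the maximum number of arcs in a $k$-dicritical digraph of order $n$ is $\bigl(1-\frac{1}{2(k-2)}\bigr)n^2-\Theta(n^{3/2})$.
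\end{abstract}

\section{Introduction}

This article determines how dense a $k$-dicritical digraph can be when $k\geq 4$, both without and with digons. We fix the terminology and describe the earlier work before stating the results.

\subsection{Definitions}

Digraphs have no loops and no parallel arcs, and $[k]=\{1,\dots,k\}$. We write $m(D)$ for the number of arcs of $D$, and $X\Ra Y$ when all arcs from $X$ to $Y$ are present. A {\it digon} consists of two opposite arcs. A digraph is an {\it oriented graph} if it has no digon, {\it semi-complete} if any two of its vertices are adjacent, and a {\it tournament} if it is both.

A {\it $k$-dicolouring} is a vertex colouring with $k$ colours and no monochromatic directed cycle~\cite{NL}. In a tournament, it suffices to exclude monochromatic directed triangles, which we simply call {\it triangles}. A digraph is {\it $k$-dicritical} if it is minimal, under taking subdigraphs, among those with no $(k-1)$-dicolouring. When $D$ has no $(k-1)$-dicolouring, an arc $a$ is {\it critical} if $D\setminus a$ has one. As in~\cite{HHP}, $\mathcal R(T,T')$ is obtained from disjoint copies of $T$ and $T'$ and a new vertex $x$ by adding the arcs $x\Ra T\Ra T'\Ra x$.

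\subsection{Context}

Erd\H{o}s~\cite{Erdos} asked how many edges a $k$-critical graph of order $n$ can have. Toft~\cite{Toft} proved a quadratic lower bound for every $k\geq 4$. Upper bounds are due to Stiebitz~\cite{Stiebitz} and to Luo, Ma and Yang~\cite{LMY}, and their leading constants do not match Toft's.

Hoshino and Kawarabayashi~\cite{HK} took up the directed problem. For every $k\geq 3$, they built $k$-dicritical oriented graphs with about $(\frac12-\delta_k)n^2$ arcs, for an explicit $\delta_k>0$.

\begin{conjecture}[Hoshino and Kawarabayashi~\cite{HK}]\label{conj:HK}
The density $\frac12-\delta_k$ is the largest possible for $k$-dicritical oriented graphs.
\end{conjecture}

Large tournaments would violate this bound. This led Aboulker (see~\cite{HHP}) to ask whether the number of $k$-dicritical tournaments is finite for each $k$. Havet, H\"orsch and Picasarri-Arrieta settled the first non-trivial case and predicted the others.

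\begin{theorem}[Havet, H\"orsch and Picasarri-Arrieta~\cite{HHP}]\label{thm:HHP}
Exactly eight semi-complete digraphs are $3$-dicritical, and two of them are tournaments.
\end{theorem}

\begin{conjecture}[Havet, H\"orsch and Picasarri-Arrieta~\cite{HHP}]\label{conj:HHP}
For each $k\geq 4$, only finitely many semi-complete digraphs are $k$-dicritical.
\end{conjecture}

They also proved that, with two exceptions, a $3$-dicritical digraph has at most $\binom n2+\frac23 n$ arcs. These questions are specific to arc deletion, since infinite families of vertex-critical tournaments have long been known~\cite{NL4,NLU}.

\subsection{Our results}

Our main theorem shows that Conjectures~\ref{conj:HK} and~\ref{conj:HHP} fail for every $k\geq 4$.

\begin{theorem}\label{thm:main}
For every $k\geq 4$ and every sufficiently large $n$, there is a $k$-dicritical tournament of order $n$.
\end{theorem}

For these $k$ and $n$, the maximum number of arcs in a $k$-dicritical oriented graph is thus exactly $\binom n2$. With Theorem~\ref{thm:HHP}, we obtain the full answer to Aboulker's question.

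\begin{corollary}
The number of $k$-dicritical tournaments is finite if and only if $k\leq 3$. The same holds for semi-complete digraphs.
\end{corollary}

The construction also indicates that Theorem~\ref{thm:HHP} has no simple counterpart for $k=4$.

\begin{corollary}\label{cor:DP}
Deciding whether a tournament is $4$-dicritical is DP-complete. In particular, it is both NP-hard and coNP-hard.
\end{corollary}

When digons are allowed, we find the maximum density together with the order of the second term.

\begin{theorem}\label{thm:max}
For every fixed $k\geq 4$, the maximum number of arcs in a $k$-dicritical digraph of order $n$ is
\[
\left(1-\frac{1}{2(k-2)}\right)n^2-\Theta\bigl(n^{3/2}\bigr).
\]
\end{theorem}

Section~\ref{sec:lem} collects the tools for Theorem~\ref{thm:main}. Section~\ref{sec:con} constructs a tournament with no $3$-dicolouring, and Section~\ref{sec:crit} shows that all its arcs are critical. Section~\ref{sec:max}, which can be read independently, proves Theorem~\ref{thm:max}. Section~\ref{sec:conc} lists some open questions.

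\section{Useful lemmas}\label{sec:lem}

A well-known construction reduces Theorem~\ref{thm:main} to the case $k=4$.

\begin{lemma}\label{lem:step}
If $T$ and $T'$ are $k$-dicritical tournaments, then $\mathcal R(T,T')$ is $(k+1)$-dicritical.
\end{lemma}
\begin{proof}
In a $k$-dicolouring, the colour of $x$ would occur in both $T$ and $T'$, giving a monochromatic triangle. If an arc of $T$ is deleted, we colour $T$ with $[k-1]$, $T'$ with $[k]$, and $x$ with $k$. The arcs of $T'$ are symmetric. Any other arc lies in a triangle $xuv$ with $u\in T$ and $v\in T'$. We give this triangle colour $k$, and colour $T-u$ and $T'-v$ with $[k-1]$.
\end{proof}

Until the end of Section~\ref{sec:crit}, the colours are $0$ and the two {\it signs} $+$ and $-$. A vertex of colour $0$ is a {\it zero}.

We describe tournaments by a left-to-right sequence of subtournaments, called {\it cells}, and a set of {\it links}, which are pairs of vertices in different cells. An arc between two cells goes from right to left if its ends are linked, and from left to right otherwise. A {\it witness} of a link $ab$ is a vertex that is linked to neither $a$ nor $b$ and whose cell is strictly between theirs. The next lemma is immediate. Its second part is the mechanism used by Klingelhoefer and Newman~\cite{KN} to encode graph colouring in tournaments.

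\begin{lemma}\label{lem:cells}
A set containing no link and no triangle of a cell is acyclic. A link and any of its witnesses form a triangle.
\end{lemma}

A {\it port cell} has nine vertices: a {\it port} $p$ and four pairs $F_1,\dots,F_4$ of {\it followers}. It is obtained from a transitive tournament with ordering $F_1,F_2,p,F_3,F_4$ by reversing all arcs between $F_1$ and $F_3$ and all arcs between $F_2$ and $F_4$. Its triangles are the triples in
\[
F_1\times(F_2\cup\{p\})\times F_3\qquad\text{and}\qquad F_2\times(\{p\}\cup F_3)\times F_4 .
\]
A coloured cell is {\it valid} if it has no monochromatic triangle. A {\it state} assigns signs to the eight followers, and we write it as a quadruple when it is constant on each $F_t$. Let $\eta=(-,+,+,-)$. A cell in state $\eta$ or $-\eta$ is valid whatever the colour of its port. A state {\it displays} the sign $\sigma$ if $F_1\cup F_3$ or $F_2\cup F_4$ is entirely coloured $-\sigma$. The port of a valid cell in such a state cannot be coloured $-\sigma$.

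Let $q\geq 3$. A {\it grid} is a family of port cells indexed by $[q]^{16}$, with coordinates named $(t,j)$ for $t,j\in[4]$. A {\it line of direction $j$} consists of the $q$ copies of one follower, say of $F_t$, in cells whose indices differ only in the coordinate $(t,j)$. Every follower lies on four lines, and any two of these meet only in that follower.

\begin{lemma}\label{lem:one}
Let $a$ be a cell of a grid whose ports have been given signs.
\begin{enumerate}[label=(\roman*)]
\item If all ports outside $a$ have the same sign, then every state of $a$ extends to a signing of all followers that is constant on lines and makes all other cells valid.
\item If all ports but at most one have the same sign, then some signing of the followers is constant on lines, makes all cells valid, and displays in $a$ the sign of the port of $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that the common sign is $+$. For a cell $b$, let $\Delta(b)$ be the set of those $t$ such that the indices of $a$ and $b$ differ in some coordinate $(t,j)$.

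(i) In the cell $b$, colour $F_t$ as in $a$ if $\Delta(b)\subseteq\{t\}$. Failing this, colour it $-$ if $\Delta(b)\subseteq\{t-2,t,t+2\}$, and as in $\eta$ otherwise. This rule ignores the coordinates $(t,j)$, so lines are constant. Let $b\neq a$. If $\Delta(b)\subseteq\{1,3\}$, then $F_2$ and $p$ are coloured $+$, while $F_4$ and one of $F_1,F_3$ are coloured $-$. Hence $b$ is valid. The case $\Delta(b)\subseteq\{2,4\}$ is symmetric, and every remaining cell is in state $\eta$.

(ii) Let $\sigma$ be the sign of the port of $a$. If all other ports have sign $+$, apply (i) to the state $(-\sigma,\sigma,-\sigma,-\sigma)$. Otherwise $\sigma=+$, and the exceptional port is in a cell $a'\neq a$. Choose $t\in\{2,3\}$ with $\Delta(a')\neq\{t\}$. Start from $\eta$ everywhere and negate $F_t$ in the cells $b$ with $\Delta(b)\subseteq\{t\}$. Both $(-,-,+,-)$ and $(-,+,-,-)$ display $+$ and are valid with a port of sign $+$.
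\end{proof}

For $f\in[4]$, an {\it $f$-block} is a maximal set of cells whose indices differ only in the coordinates $(1,f),\dots,(4,f)$.

\begin{lemma}\label{lem:two}
Consider a grid whose ports all have the same sign, and let $f\in[4]$. Let $X$ be either a set of vertices of one cell, or a pair of vertices other than two ports of the same $f$-block. Then the followers can be signed so that:
\begin{enumerate}[label=(\roman*)]
\item all lines of direction $f$ are constant;
\item for each follower $u\in X$, the four sets $L\setminus\{u\}$, where $L$ is a line through $u$, are monochromatic, and both signs occur among them;
\item the cell of each port in $X$ is in state $(+,-,+,-)$, and all other cells are valid.
\end{enumerate}
\end{lemma}
\begin{proof}
On an $f$-block containing a port of $X$, use the restriction of the signing given by Lemma~\ref{lem:one}(i). Every other block will be entirely in state $\eta$ or entirely in state $-\eta$, with $\eta$ as the default. This ensures (i) and (iii).

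View the blocks as points of $[q]^{12}$. For a follower $u$ and $j\neq f$, the {\it $j$-ray} of $u$ is the set of blocks, other than its own, met by its line of direction $j$. The three rays of $u$ are disjoint.

If $X$ lies in one block, fix $j\neq f$ and negate the $j$-rays of the followers in $X$. Rays leaving the same block are equal or disjoint, so (ii) holds.

Suppose that $X$ consists of a follower $u$ and a port in another block. This block lies in at most one ray of $u$. Choose $\pm\eta$ on the rest of that ray so that the corresponding set $L\setminus\{u\}$ is monochromatic, and give opposite states to two other rays of $u$.

Finally, suppose that $X$ consists of two followers $u,v$ in different blocks, with $u\in F_t$. Choose $j\neq f$ such that the two blocks agree in the coordinate $(t,j)$. If there is none, take any $j\neq f$. In both cases, every block of the $j$-ray of $u$ differs from the block of $v$ in at least two coordinates, so this ray meets no ray of $v$. Choose a ray of $v$ in the same way, and negate the two chosen rays.
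\end{proof}

We also need the standard reduction to not-all-equal satisfiability~\cite{Schaefer}.

\begin{lemma}\label{lem:circuit}
Let $\mathcal A\subseteq\{+,-\}^I$ be closed under negation and recognised by a non-deterministic Boolean circuit of size $s\geq |I|$. There is a $3$-uniform hypergraph on a superset of $I$, with $O(s)$ vertices and edges, such that $\xi\in\mathcal A$ if and only if $\xi$ extends to a signing with no monochromatic edge.
\end{lemma}
\begin{proof}
Turn the circuit into a $3$-CNF formula with auxiliary variables. Take one vertex for each literal and a vertex $z$ standing for ``false''. Two vertices $y,\bar y$ are forced to differ by the edges $w_1w_2w_3$ and $y\bar yw_i$ for $i\in[3]$, where the $w_i$ are new. A clause $a\vee b\vee c$ becomes the edges $aby$ and $\bar ycz$, where $y$ is a new variable. The sign of $z$ is irrelevant, as $\mathcal A$ is closed under negation.
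\end{proof}

\section{A tournament that is not 3-dicolourable}\label{sec:con}

Our tournament has two sides and an apex, and differs from $\mathcal R(T,T')$ in a sparse set of arcs. Apart from one kind of exception, some side must avoid the colour of the apex. That side is then forced to run a circuit, which accepts only if the colouring of the side leads to a contradiction on a bounded set of vertices. For every arc, we shall arrange such a contradiction that disappears when the arc is deleted.

To do this, we must be able to constrain every vertex, including those of the circuit. Followers will constrain ports, ports will constrain terminals, terminals will constrain hubs, and hubs will constrain followers. This cycle can be closed because one hub serves a whole line.

\subsection{The layout}

Let $R=10^4$, let $q$ be large, and let $N=\lfloor q^{16}/100\rfloor$. The vertex set consists of an {\it apex} $x$ and two {\it sides} $V_1,V_2$, with $V_2\Ra x\Ra V_1$. We describe $V_1\cup V_2$ by cells and links, with $V_1$ to the left of $V_2$. Each side is a sequence of nine zones
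\[
A^\ell,\ H^\ell,\ \underbrace{C^\ell,\ P^\ell,\ M,\ P^r,\ C^r}_{\text{the {\it core}}},\ H^r,\ A^r .
\]
The superscript gives the {\it half}, left or right, to which a zone belongs.
\begin{itemize}
\item The cells of $A^\ell\cup A^r$ are single vertices, called {\it anchors}.
\item A cell of $H^\ell\cup H^r$ consists of a {\it hub} $h$ and two {\it walls} $Y,Z$. The walls are transitive tournaments of order $R$, and $Y\Ra h\Ra Z\Ra Y$.
\item $C=C^\ell\cup C^r$ consists of $N$ triangles, the {\it clause cells}, half of which (rounded down) are on the left. Their vertices are named $c^0_\kappa$ for $\kappa\in[3N]$.
\item The cells of $P^\ell\cup P^r$ are port cells.
\item The cells of $M$ are single vertices. They are $c^1_\kappa$ for $\kappa\in[3N]$, and any number between $0$ and $N$ of {\it spare} vertices.
\end{itemize}
Anchors and wall vertices are {\it terminals}. The vertices of $C\cup M$ are also called followers. Each of them forms, on its own, one line of direction $1$ and one line of direction $2$.

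The anchors, the hubs and the ports of a side are each partitioned into {\it rings}. A ring has vertices $\ell_1,\ell_2,\ell_3$ in the left half and $r_1,r_2,r_3$ in the right half, in this order, and $\ell_s$ is linked to $r_t$ whenever $s\neq t$. These links form a $6$-cycle. Rings of the same kind in the same side are nested.

\paragraph{Units and switches.}
Each side has one {\it unit} for each index in $[q]^{16}$. All units are built identically from the following parts, and they account for all the rings.
\begin{itemize}
\item One hub ring, with its six cells.
\item Two anchor rings for each wall vertex $w$ of these cells. The vertex $w$ is linked to one anchor of each of the two rings, in the half opposite to $w$.
\item $3R$ further anchor rings, the {\it flag rings}. The vertex $\ell_1$ of such a ring is a {\it flag}. All flag rings are nested inside all other anchor rings.
\item For each terminal $d$ of the unit and each {\it label} in $[R]$, one port ring in $V_1$ and one in $V_2$. One port of each of these rings is linked to $d$.
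\end{itemize}
A {\it switch} is a component of the graph formed by the links on terminals and ports. It is bipartite and contains exactly one vertex that is a wall vertex or a flag. Its {\it default} colouring is the proper signing in which this vertex has sign $-$ if it lies in a wall $Z$, and sign $+$ otherwise.

Corresponding objects in the units of one side have the same {\it type}. The cells of all ports of one type form a grid, so the number of grids does not depend on $q$.

Split the flags of a unit into $R$ triples. The unit has $174R\leq\binom R2$ terminals, so we can assign to each terminal $d$ its own union $\Lambda(d)$ of two triples. Then
\begin{equation}\label{eq:flags}
|\Lambda(d)\setminus\Lambda(d')|\geq 3\qquad\text{for all terminals }d\neq d'.
\end{equation}
The {\it star} of $d$ consists of $d$ and the ports linked to it in the other side. Stars are pairwise disjoint, and every link between the two sides lies in a star.

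\paragraph{Links between hubs and followers.}
In each side, we go through the hub rings from the outside in and use one hub per ring for the following purposes, in this order.
\begin{enumerate}
\item Every line gets four {\it control hubs}, two in each half.
\item We take left hubs $h^0_\nu$ for $\nu\in[N]$, and then left hubs $h^1_\nu$ for $\nu\in[N]$.
\item Every line of direction $1$ gets a left {\it inner hub}, and every line of direction $2$ gets a right inner hub.
\end{enumerate}
Control hubs and inner hubs are linked to all vertices of their line. We use at most $72N+O(q^{15})$ rings, so the innermost hub ring is unused. The innermost hub cell of a half is its {\it last cell}. Every vertex of this cell is a witness of every link between a hub of that half and a follower.

In each grid, the first vertex of each line of direction $1$ is its {\it representative}. Let $I_i$ be the set of representatives in $V_i$, so $|I_i|=O(q^{15})$. We identify $I_i$ with an initial segment of $[N]$ and link each $\nu\in I_i$ to the hub $h^0_\nu$ of $V_i$.

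A {\it wiring} $W$ is a pair of sets $W_1,W_2\subseteq[N]\times[3N]$. For each $(\nu,\kappa)\in W_i$, it adds both links $h^0_\nu c^0_\kappa$ and $h^1_\nu c^1_\kappa$ in $V_i$. This completes the definition of a tournament $T_W$. The pairs $\{h^s_\nu,c^s_\kappa\}$ within a side are called {\it undecided}. All other arcs are independent of $W$.

\subsection{The wiring}

Let $\psi$ be any colouring of $V_1\cup V_2$. A terminal $d$ is {\it marked} if both signs occur on $\Lambda(d)$. We call $\psi$ {\it $i$-admissible} if one of the following holds:
\begin{enumerate}[label=(A\arabic*)]
\item $V_i$ contains no zero;
\item some terminal $d$ is a zero, all zeros lie in its star, and either $d\in V_i$ and $d$ is unmarked, or $d\notin V_i$ and $d$ is marked.
\end{enumerate}
In both cases, no hub or follower of $V_i$ is a zero, and each cell of $V_i$ has at most one zero. If $\psi$ is also a dicolouring, then both signs occur in every clause cell and every hub cell of $V_i$. Taking witnesses in a last cell or in a clause cell, we obtain:
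\begin{quote}
$(\ast)$ In an $i$-admissible dicolouring, a hub and a follower of $V_i$ that are linked have opposite signs. A port of $V_i$ and a terminal that are linked do not have the same sign.
\end{quote}

Let $B$ be a large absolute constant. A map $\xi\colon I_i\to\{+,-\}$ is {\it refutable} if there is a set $S\subseteq V_1\cup V_2$ of size at most $B$ with the following property:
\begin{quote}
for {\it every} wiring $W$ and every $i$-admissible colouring $\psi$ that agrees with $\xi$ on $S\cap I_i$, the tournament $T_W[S]$ has a monochromatic triangle.
\end{quote}
This notion does not refer to any particular wiring, and it is invariant under negation.

\begin{lemma}\label{lem:small}
The refutable maps are recognised by a non-deterministic circuit of size $O(q^{15}\log q)$.
\end{lemma}
\begin{proof}
Name each vertex by its role and its indices, using $O(\log q)$ bits, and take lexicographically all orderings left open above. Given two names, a bounded number of arithmetic operations yields either the direction of the arc or the pair $(\nu,\kappa)$ on which it depends. Representatives, stars and the sets $\Lambda(d)$ are computed in the same way.

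The circuit guesses $S$ and looks up $\xi$ on $S\cap I_i$, using $O(|I_i|\log q)$ gates. It then runs through the colourings of $S$ and the restrictions of a wiring to the pairs $(\nu,\kappa)$ relevant to $S$. There are boundedly many of both. A colouring of $S$ with no zero in $V_i$ always extends to an $i$-admissible one. Otherwise there is at most one candidate for $d$ in (A2), and only $S$, $d$ and $\Lambda(d)$ need to be examined. These checks need $(\log q)^{O(1)}$ gates.
\end{proof}

Let $\mathcal H_i$ be the hypergraph that Lemma~\ref{lem:circuit} gives for this circuit. For large $q$, it has at most $N$ edges, and we may take its vertex set to be $[N]$. Assign to each edge its own clause cell of $V_i$ and match their vertices. Put $(\nu,\kappa)$ in $W_i$ when $\nu$ is matched with $c^0_\kappa$. From now on $W$ is this wiring, and $T=T_W$.

\begin{lemma}\label{lem:sound}
The tournament $T$ is not $3$-dicolourable.
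\end{lemma}
\begin{proof}
Let $\psi$ be a $3$-dicolouring with $\psi(x)=0$. Two zeros in different sides are linked, as they would otherwise form a triangle with $x$. So either some side has no zero, or the zeros of $V_1\cup V_2$ lie in one star and include its terminal. In both cases, $\psi$ is $i$-admissible for some $i$.

By $(\ast)$, the map $\nu\mapsto-\psi(h^0_\nu)$ extends the restriction $\xi$ of $\psi$ to $I_i$, and it colours each edge of $\mathcal H_i$ like its clause cell. No edge is monochromatic, so $\xi$ is refutable. Hence $\psi$ has a monochromatic triangle, a contradiction.
\end{proof}

\section{Every arc is critical}\label{sec:crit}

\subsection{Building colourings}

Each colouring $\phi$ below has $\phi(x)=0$ and is built in four steps.

\paragraph{Step 1: the target.}
A set $X\subseteq V_1\cup V_2$ of at most three vertices receives colour $0$, and keeps it whatever is prescribed afterwards. At most three grids, including those that meet $X$, are declared {\it busy}, and their followers are signed. We also prescribe the colours of a few hubs.

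\paragraph{Step 2: the terminals.}
Every switch receives its default colouring. We then {\it select} some terminals, always from switches of pairwise distinct types. These types must also differ from those of the switches meeting $X$ or a busy grid. A selected terminal may be given any colour: we leave it unchanged, make it a zero, or negate its whole switch. We use three operations.
\begin{itemize}
\item To {\it pin} a hub $h$, we select, for each sign $\sigma\neq\phi(h)$, two vertices in each wall of its cell, and colour them $\sigma$. To pin it {\it firmly} when $\phi(h)\neq0$, we also select one zero in each wall. A pin with $\phi(h)=0$ counts as firm.
\item Whenever a hub of a side is pinned, we select two vertices in each wall of both last cells of that side, and leave them unchanged.
\item To {\it guard} a side, we make one anchor linked to $w$ a zero, for each selected wall vertex $w$ that is not a zero. We also select one left zero and one right zero in the flag rings. This is done after all other selections.
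\end{itemize}
Pinning keeps the cell valid: if the hub has a sign, then this sign remains absent from one wall. The terminals that are selected or are zeros are called {\it listed}. There will always be fewer than $500$ of them, so the selections are possible.

\paragraph{Step 3: reading.}
Each side $V_i$ is given a set $L_i$ of terminals to {\it read}, with $|L_1|+|L_2|<1000$. The remaining grids are then coloured by Lemma~\ref{lem:read} below.

Let $\xi_i$ be the resulting restriction of $\phi$ to $I_i$, with any zeros replaced by $+$. An {\it $i$-rival} is an $i$-admissible colouring $\psi$ that extends $\xi_i$ and is a dicolouring of $T_{W'}-x$ for some wiring $W'$. Whenever we prove that there is no $i$-rival, the argument will examine only a set of vertices that is determined by $\phi$ and whose size is bounded by an absolute constant. We take this constant as $B$. {\it Each such argument therefore shows that $\xi_i$ is refutable.}

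\begin{lemma}\label{lem:read}
Negate one suitably chosen port ring of $V_i$ attached to each zero of $L_i$, for $i=1,2$. The grids that are not busy can then be coloured, with valid cells and constant lines, so that every $i$-rival $\psi$ satisfies
\[
\psi(d)\in\{\phi(d),0\}\qquad\text{for all }d\in L_i .
\]
If no grid is busy, then one of the negated rings may be prescribed.
\end{lemma}
\begin{proof}
For each $d\in L_i$, choose one port of $V_i$ linked to $d$ if $\phi(d)\neq0$, and two such ports if $\phi(d)=0$. In the second case, negate the ring of one of the two. Use each label at most once overall, and avoid the labels of the busy grids. The chosen ports now have exactly the signs other than $\phi(d)$.

By the restrictions in Step 2, all ports of a grid, except at most one, have their default sign. The chosen ports lie in distinct grids, so Lemma~\ref{lem:one}(ii) lets us display the sign of each of them. Put all other non-busy grids in state $\eta$.

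Let $\psi$ be an $i$-rival and let $p\in V_i$ be a port chosen for $d$. Each follower in the cell of $p$ shares a control hub with the representative of its line of direction $1$. By $(\ast)$, the cell has the same state in $\psi$ as in $\phi$, so $\psi(p)\in\{\phi(p),0\}$. If $\psi(p)=0$, then (A2) gives $\psi(d)=0$. Otherwise $(\ast)$ gives $\psi(d)\neq\phi(p)$.
\end{proof}

\paragraph{Step 4: completion.}
Suppose that $\xi_i$ is refutable. We finish $V_i$ as follows, except where a colour has been prescribed.
\begin{itemize}
\item Extend $\xi_i$ to a signing of $\mathcal H_i$ with no monochromatic edge. Give the sign of $\nu$ to the followers matched with $\nu$, and the opposite sign to $h^0_\nu$. Use both signs on each unused clause cell.
\item Colour $M$ with $-$ and all hubs $h^1_\nu$ with $+$.
\item A control hub or inner hub becomes a zero if both signs occur on its line. Otherwise it gets a sign that is absent from its line.
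\item Extend the colouring of each hub ring by alternating signs.
\end{itemize}
No link now has two ends of the same sign, and no cell has a triangle of one sign. By Lemma~\ref{lem:cells}, both sign classes are acyclic.

\paragraph{Traps.}
To {\it trap} a vertex $c\in X$, we do the following in Steps 1 and 2.
\begin{itemize}
\item If $c$ is a terminal, we do nothing, as $c$ is listed. If $c$ is a hub, we pin it.
\item If $c\in C\cup M$, we give opposite signs to two of its control hubs and pin them.
\item If $c$ lies in a port cell, we choose a state for this cell. It is $(+,-,+,-)$ if $c$ is the port. Otherwise we take $(+,+,+,-)$ if $c\in F_1\cup F_3$ and $(-,+,+,+)$ if $c\in F_2\cup F_4$, and then negate the follower paired with $c$. We extend this state to the grid by Lemma~\ref{lem:one}(i). For each of the eight followers, we pin one control hub, with the sign opposite to that of its line.
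\end{itemize}
In the last case, the cell is valid once $c$ is a zero. The control hubs are all taken from one half of our choice, and they can avoid any given ring.

\begin{lemma}\label{lem:trap}
Suppose that $c$ is trapped and that $V_i$ reads all listed terminals of the side of $c$. Let $\psi$ be an $i$-rival in which:
\begin{enumerate}[label=(\roman*)]
\item no control hub used to trap a core vertex $c$ is a zero;
\item at most one selected vertex is a zero in the cell of each hub pinned for the trap, and in the last cell of the chosen half;
\item if $c$ is in a port cell, then at most one other vertex of that cell is a zero.
\end{enumerate}
Then $\psi(c)=0$.
\end{lemma}
\begin{proof}
For a terminal, this is Lemma~\ref{lem:read}. By that lemma and (ii), every sign other than $\phi(h)$ occurs in both walls of each pinned hub $h$. Hence $\psi(h)\in\{\phi(h),0\}$, which settles the case of a hub.

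In the other cases, the pinned control hubs keep their signs by (i), and the last cell provides witnesses of both signs by (ii). So no follower has the sign of a pinned control hub linked to it. If $c\in C\cup M$, this leaves only $0$ for $c$. If $c$ is in a port cell, then each follower of the cell is a zero or has its sign from the chosen state. If $c$ were not a zero, then (iii) would leave a monochromatic triangle through $c$.
\end{proof}

\subsection{Arcs between the sides}

\begin{lemma}\label{lem:cross}
If $u_1\in V_1$ and $u_2\in V_2$ are not linked, then the three arcs of the triangle $xu_1u_2$ are critical. Every link between a terminal and a port of the same side is critical.
\end{lemma}
\begin{proof}
Let $X=\{u_1,u_2\}$. If $u_i$ is a terminal, select a flag of $\Lambda(u_i)$ and give it sign $-$. If in addition $u_{3-i}$ is a port in the star of a terminal $d$, then $d\neq u_i$, and we choose this flag outside $\Lambda(d)$. This is possible by~\eqref{eq:flags}, since $X$ excludes at most two types of switches.

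Trap $u_1$ and $u_2$. The side $V_i$ reads its own listed terminals. If $u_i$ belongs to the star of a terminal $d$, it also reads $\Lambda(d)$.

Let $\psi$ be an $i$-rival. Admissibility gives the hypotheses of Lemma~\ref{lem:trap}, so $\psi(u_i)=0$. Hence (A2) holds for a terminal $d$ whose star contains $u_i$. If $d=u_i$, then the flags of $\Lambda(d)\setminus\{d\}$ are not zeros in $\psi$, so they keep their signs and $d$ is marked. If $d\notin V_i$, then no flag of $\Lambda(d)$ has sign $-$ in $\phi$. The same holds in $\psi$, so $d$ is unmarked. Both cases contradict (A2).

Step 4 therefore applies to both sides. All lines are constant, so the only zeros are $x,u_1,u_2$. Their triangle is the only monochromatic cycle, which proves the first statement.

Now let a terminal $d\in V_i$ be linked to a port $p\in V_i$. Take $u_i=d$, let $u_{3-i}$ be a hub, and negate the ring of $p$ when reading $d$. At the end, give $d$ its default sign. After the arc between $d$ and $p$ is deleted, this is a dicolouring.
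\end{proof}

\subsection{Arcs inside a side}

We treat $V_2$. The same arguments apply with the two sides exchanged.

In this subsection, all zeros other than $x$ lie in $V_2$, so $x$ is on no monochromatic cycle. The side $V_1$ reads all listed terminals. Unless stated otherwise, $V_2$ reads two terminals that are zeros. There is then no $2$-rival, because a $2$-admissible colouring has at most one zero terminal in $V_2$. To apply Step 4, it remains to exclude $1$-rivals.

Suppose that $V_2$ is guarded, and let $\psi$ be a $1$-rival. Every selected wall vertex with a sign is linked to a zero anchor, and this link has a zero witness in a flag ring. Together with Lemma~\ref{lem:read}, this gives:
\begin{enumerate}[label=(G\arabic*)]
\item $\psi$ agrees with $\phi$ on all listed terminals, and hence on all firmly pinned hubs;
\item if a zero has been selected in the last cell of a half, then all three colours occur in this cell, so no link between a hub of that half and a follower is monochromatic in $\psi$.
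\end{enumerate}

\begin{lemma}\label{lem:tri}
Let $X\subseteq V_2$ be a triangle containing no undecided pair. Its arcs are critical in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $X=\{a,b,c\}$, where $a$ and $b$ are linked terminals, and $c$ is a terminal or a witness of $ab$.
\item $X=\{a,b,c\}$, where $a$ and $b$ are linked hubs and $c$ is a witness of $ab$; or $X$ lies in a hub cell.
\item $X$ consists of an inner hub and two core vertices; or $X$ lies in a cell of the core; or $X$ consists of two linked ports and a witness.
\end{enumerate}
Moreover, every link between a terminal of $V_2$ and a port of $V_1$ is critical.
\end{lemma}
\begin{proof}
In each case we show that every $1$-rival $\psi$ colours all of $X$ with $0$, which is impossible. The zeros of $\phi$ in $V_2\setminus X$ will lie in cells to the left or to the right of all cells meeting $X$. They will be linked to no zero, and will contain no triangle of a cell. Thus $X$ will be the only monochromatic cycle of $\phi$.

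(a) Trap $c$. If $a$ or $b$ is a wall vertex, use the half opposite to it. Lemma~\ref{lem:read} gives $\psi(a)=\psi(b)=0$, and also $\psi(c)=0$ if $c$ is a terminal. Otherwise all cells mentioned in Lemma~\ref{lem:trap} lie strictly between $a$ and $b$. A zero of $\psi$ in such a cell must be linked to $a$ or $b$. This holds for no hub, and for at most one vertex per cell. So Lemma~\ref{lem:trap} gives $\psi(c)=0$.

(b) Pin the hubs of $X$ and guard $V_2$. If $X$ lies in a hub cell, then (G1) suffices. Otherwise, also trap $c$, using no control hub of the ring of $a$. Pin firmly those control hubs of the trap whose rings are outside the ring of $a$. The others are witnesses of $ab$.

By (G1), we have $\psi(a)=\psi(b)=0$, and conditions (i) and (ii) of Lemma~\ref{lem:trap} follow. Only one hub of the ring has links to the core, and it has at most one into each port cell. This gives (iii), so $\psi(c)=0$.

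(c) Apply Lemma~\ref{lem:two} to each grid meeting $X$. Take $f=1$ if $X$ contains a left inner hub, and $f=2$ if it contains a right one. In these cases $X$ contains a follower, so it has at most one port. Otherwise $f$ is arbitrary, except that if $X$ contains two ports of the grid, we choose $f$ so that they lie in different $f$-blocks. Linked ports lie in different grids, so the hypothesis of the lemma always holds.

We work with control hubs of a half that contains no hub of $X$, and we select a zero in its last cell. We pin the following hubs firmly, and then guard $V_2$.
\begin{itemize}
\item The hub of $X$, if there is one.
\item For each follower in $X$, two of its control hubs with opposite signs. In a grid, they exist by Lemma~\ref{lem:two}(ii).
\item For each port in $X$ and each $t\in[4]$, two control hubs of a follower $w\in F_t\setminus X$ in the cell of the port. The first belongs to the line of direction $f$ through $w$ and has sign $-\phi(w)$. The second belongs to a line through $w$ that avoids $X$, and is made a zero.
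\end{itemize}
By (G1) and (G2), the hub and the followers of $X$ are zeros in $\psi$, and each vertex $w$ keeps its sign. The state $(+,-,+,-)$ then forces each port of $X$ to be a zero.

Step 4 creates further zeros, namely the hubs of the lines on which both signs occur. By Lemma~\ref{lem:two}, these lines avoid $X$ and do not have direction $f$. So if $X$ contains an inner hub, the new zeros in its half are control hubs, which lie further out. All extra zeros are therefore placed as required.

For the last statement, let a terminal $d\in V_2$ be linked to a port $p\in V_1$. There is a triangle of kind (a) consisting of $d$ and two other terminals: take a link of an anchor ring and a wall vertex as its witness. Let $V_1$ negate the ring of $p$ when reading $d$, and let $V_2$ read the other two terminals. At the end, give $d$ its default sign. After the arc between $d$ and $p$ is deleted, this is a dicolouring.
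\end{proof}

\begin{lemma}\label{lem:hub}
Every link between a hub $h$ and a follower $c$ of $V_2$ that is not an undecided pair is critical.
\end{lemma}
\begin{proof}
Let $X=\emptyset$, and let $V_2$ read nothing. All port cells of $V_2$ are in state $\eta$, with one exception. If $h$ is a hub of a grid line $L$, then that grid is busy and the cells of $L\setminus\{c\}$ are in state $-\eta$.

Give $h$ the sign of $c$, which we take to be $+$ if $c\in C\cup M$. Instead of the first two items of Step 4, make every hub $h^s_\nu\neq h$ of $V_2$ a zero. Sign $C\cup M$ so that all clause cells are valid and the followers other than $c$ that are linked to $h$ have sign $-\phi(h)$.

In the half of $h$, choose two other control hubs of $c$ whose lines are constant. Give them the colours $-\phi(c)$ and $0$. Pin them and $h$ firmly, select a zero in the last cell of this half, and guard $V_2$. By (G1) and (G2), a $1$-rival has no colour available for $c$.

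So $\phi$ can be completed. Its cells are valid, and $hc$ is its only monochromatic link.
\end{proof}

The next proof is the reason for having two copies of the wiring. The circuit does not know $W$, so we give it a contradiction for each orientation of an undecided pair.

\begin{lemma}\label{lem:und}
The arc joining any undecided pair of $V_2$ is critical.
\end{lemma}
\begin{proof}
Fix $\nu$, $\kappa$ and $s\in\{0,1\}$. Set
\[
a=h^s_\nu,\qquad c=c^s_\kappa,\qquad a'=h^{1-s}_\nu,\qquad c'=c^{1-s}_\kappa,
\]
and let $b$ be a hub linked to $a$. Treat $X=\{a,b,c\}$ as in Lemma~\ref{lem:tri}(b). The control hubs of $c$ lie further out than $a$, so they are pinned firmly. Hence every $1$-rival colours $X$ with $0$, whatever its wiring is.

We also arrange that $a'$ and $c'$ have the same sign $\sigma$, and that no link other than possibly $a'c'$ has two ends of the same sign.
\begin{itemize}
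\item If $s=0$, take $\sigma=+$ and modify the second item of Step 4. This is possible because the links $h^1_{\nu'}c^1_{\kappa'}$ form a star forest in which each follower has degree at most one.
\item If $s=1$, let $V_2$ read nothing. Take $\sigma=-\xi_2(\nu)$ if $\nu\in I_2$, and $\sigma=+$ otherwise. Instead of the first item of Step 4, make every hub $h^0_{\nu'}\neq a'$ a zero. These hubs lie to the left of $a$. Give the sign $-\sigma$ to the followers other than $c'$ that are linked to $a'$. Each clause cell has at most two prescribed vertices, so it can be made valid.
\end{itemize}
Before guarding, we firmly pin a control hub of $c'$, which has sign $-\sigma$. We also pin $a'$, firmly if $s=1$.

Let $\psi$ be a $1$-rival for a wiring $W'$. The vertex $c'$ is a witness of $ab$, and so is $a'$ when $s=0$. It follows that $\psi(a')=\psi(c')=\sigma$. If $(\nu,\kappa)\in W'_2$, then $a'c'$ is a link with a witness of sign $\sigma$ in a last cell. Otherwise $X$ is a triangle. So there is no $1$-rival, and $\phi$ can be completed.

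If $(\nu,\kappa)\notin W_2$, then $X$ is the only monochromatic cycle of $\phi$, and the arc $ac$ is critical. If $(\nu,\kappa)\in W_2$, then the zeros form an acyclic set, and the arc $c'a'$ is critical. The two values of $s$ give the result.
\end{proof}

\subsection{The end of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check that every arc of $T$ has been covered. Lemmas~\ref{lem:cross} and~\ref{lem:tri} cover the arcs at $x$ and the arcs between the sides. Inside a side, Lemmas~\ref{lem:cross}, \ref{lem:hub} and~\ref{lem:und} cover the terminal--port links, the hub--follower links and the undecided pairs. Every other link joins two terminals, two hubs or two ports. It lies in a triangle of Lemma~\ref{lem:tri}, with a port as witness in the first two cases and a vertex of $M$ in the third. That lemma also covers all triangles inside cells.

Any remaining arc $uv$ goes from left to right between two cells, lies inside a wall, or joins two followers of a port cell. In each of the following cases, it lies in a triangle of Lemma~\ref{lem:tri}.
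\begin{enumerate}
\item {\it Both ends are in one ring.} For $s<t$, the triples $\ell_s\ell_tr_t$ and $\ell_sr_sr_t$ are triangles, each made of a link and a witness. They contain all left-to-right arcs of the ring.
\item {\it The ends are not in one ring, $u$ is a left vertex of a ring, and the cell of $v$ lies to the left of the right half of that ring; or symmetrically.} The vertex $v$ forms a link or an undecided pair with at most one vertex of the ring. So one of the two ring neighbours of $u$ completes a suitable triangle.
\item {\it Neither end is an anchor, and $u$ is a left wall vertex or $v$ is a right wall vertex.} Of the two anchors linked to this wall vertex, one is not linked to the other end. It completes a triangle.
\item {\it Both ends are in the core, and one of them is a follower.} If $v$ is a follower and $u$ is not on its line of direction $1$, add the inner hub of that line. Otherwise $u$ is a follower and $v$ is not on its line of direction $2$, and we add the inner hub of this line.
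\end{enumerate}
These cases are exhaustive. If an end is an anchor, then Case 1 or 2 applies, because the rings are nested. If not, and $u\in H^\ell$ or $v\in H^r$, then one of Cases 1--3 applies. Otherwise both ends are in the core, and Case 1, 2 or 4 applies. Together with Lemma~\ref{lem:sound}, this shows that $T$ is $4$-dicritical.

The order of $T$ is $Kq^{16}+12N+1+s$, where $K$ is an absolute constant and the number $s$ of spare vertices is any integer between $0$ and $2N$. Replacing $q$ by $q+1$ increases $Kq^{16}+12N$ by $O(q^{15})=o(N)$. So every large order occurs for $k=4$. The theorem follows by induction on $k$, using Lemma~\ref{lem:step} with $T'$ fixed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:DP}]
The problem is the conjunction of an NP condition and a coNP condition, so it lies in DP. Deciding whether a formula $\varphi_1$ is satisfiable while a formula $\varphi_2$ is not is DP-complete~\cite{PY}. Take $q$ linear in the total size of the two formulas, and build $\mathcal H_i$ from a circuit that accepts $\xi$ when
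\[
(\xi\text{ is refutable and }\varphi_1\text{ is satisfiable})\quad\text{or}\quad\varphi_2\text{ is satisfiable}.
\]
This takes polynomial time. If only $\varphi_1$ is satisfiable, then $T$ is $4$-dicritical as before. If $\varphi_2$ is satisfiable, then Steps 1--4, with $X=\emptyset$ and nothing selected or read, give a $3$-dicolouring of $T$. If neither is satisfiable, then every signing of $\mathcal H_i$ has a monochromatic edge. The proof of Lemma~\ref{lem:sound} then reaches a contradiction without using any arc between two anchors of one side, so these arcs are not critical.
\end{proof}

\section{Maximum number of arcs in $k$-dicritical digraphs}\label{sec:max}

We prove the two bounds of Theorem~\ref{thm:max} separately. Throughout, $r=k-2\geq2$, and implicit constants depend only on $k$.

\begin{lemma}
For every large $n$, some $k$-dicritical digraph of order $n$ has at least $(1-\frac1{2r})n^2-O(n^{3/2})$ arcs.
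\end{lemma}
\begin{proof}
Start with $r+1$ vertices pairwise joined by digons, and name their colours $0,\dots,r$. Digons to these vertices impose any list of allowed colours on any other vertex.

We can forbid three vertices $x_1,x_2,x_3$ from simultaneously having colours $c_1,c_2,c_3$, using only digons and $O(1)$ new vertices. Let $x_j'=x_j$ if $c_j=0$. Otherwise let $x'_j$ be a new neighbour of $x_j$ with list $\{0,c_j\}$. Thus $x'_j$ is forced to have colour $0$ exactly when $x_j$ has colour $c_j$. Add a $5$-cycle in which two vertices have list $\{1,2\}$, while the other three have list $\{0,1,2\}$ and are joined to $x'_1,x'_2,x'_3$ respectively. This cycle can be coloured unless all $x'_j$ have colour $0$. Regarding vertices with lists of size two as Boolean variables, we can therefore impose any $3$-CNF formula at linear cost.

Split $n_0$ new vertices into $r$ nearly equal parts $U_1,\dots,U_r$. Give the vertices of $U_i$ the list $\{0,i\}$, and join different parts by all digons. Split each part into a sequence of $O(\sqrt{n_0})$ {\it segments} of size at most $\sqrt{n_0}$. Each segment induces a directed path and dominates all later segments of its part.

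For each $i\in[r]$, fix $i'\in[r]\setminus\{i\}$. For each segment $Q\subseteq U_i$, add two vertices:
\begin{itemize}
\item $y_Q$, with list $\{i,i'\}$, which closes the path on $Q$ into a directed cycle;
\item $w_Q$, with list $\{0,i'\}$, which dominates $Q$ and is dominated by all later segments of $U_i$.
\end{itemize}
Call $Q$ {\it active} if $y_Q$ has colour $i$. We impose that at least two segments are active, and that $w_Q$ has colour $0$ whenever $Q$ is active. This condition has a circuit of size $O(\sqrt{n_0})$, and hence a $3$-CNF formula of that size with auxiliary variables. The resulting digraph $D$ has $n_0+O(\sqrt{n_0})$ vertices.

In an $(r+1)$-dicolouring of $D$, two active segments $Q,Q'$ would contain vertices $u,v$ of colour $0$. If they are in different parts, then $u$ and $v$ form a digon. Otherwise, with $Q$ the earlier segment, $uvw_Q$ is a monochromatic triangle. So $D$ is not $(k-1)$-dicolourable.

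Conversely, let $uv$ be an arc between distinct segments $Q,Q'$. Activate only these two. Give colour $0$ to $u,v,w_Q,w_{Q'}$, colour $i$ to the rest of $U_i$, and the colours $i'$ to the remaining vertices $y$ and $w$. This extends to the gadgets, and the only monochromatic cycle passes through $uv$. Hence every $k$-dicritical subdigraph $D'$ of $D$ contains all arcs between distinct segments. There are $(1-\frac1{2r})n_0^2-O(n_0^{3/2})$ of them.

Choose $n_0=n-O(\sqrt n)$ so that $D'$ has at most $n-k$ vertices. There is a $k$-dicritical digraph of every order at least $k$: join a directed cycle by digons to a complete digraph on $k-2$ vertices. The directed Haj\'os join of two $k$-dicritical digraphs, with $n_1,n_2$ vertices and $m_1,m_2$ arcs, is $k$-dicritical and has $n_1+n_2-1$ vertices and $m_1+m_2-1$ arcs~\cite{BBSS,HK}. One such join brings the order of $D'$ to exactly $n$.
\end{proof}

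The proof of the upper bound begins with a forbidden subgraph, in the spirit of~\cite{LMY,Stiebitz}. We use two classical theorems. By the Erd\H{o}s--Stone theorem~\cite{ES}, a graph of order $n$ with no copy of a fixed $(r+1)$-chromatic graph has at most $(1-\frac1r+o(1))\frac{n^2}2$ edges. By the Andr\'asfai--Erd\H{o}s--S\'os theorem~\cite{AES}, a $K_{r+1}$-free graph of order $n$ with minimum degree greater than $\frac{3r-4}{3r-1}n$ is $r$-partite.

\begin{lemma}
There is $\varepsilon>0$ such that every $k$-dicritical digraph $D$ of large order $n$ has at most $(1-\frac1{2r})n^2-\varepsilon n^{3/2}$ arcs.
\end{lemma}
\begin{proof}
Suppose not, where $\varepsilon$ is small and $n$ is large in terms of $\varepsilon$. Let $G$ be the graph of digons of $D$, and let $\mu$ be the number of non-adjacent pairs of $D$. As $m(D)=\binom n2+e(G)-\mu$, we have
\[
e(G)\geq\Bigl(1-\frac1r\Bigr)\frac{n^2}2+\mu-\varepsilon n^{3/2}.
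\]

Two common neighbours $u,u'$ of an $r$-clique $K$ of $G$ have no common neighbour $v\notin K$. Indeed, in an $(r+1)$-dicolouring of $D\setminus uv$, both $u'$ and $v$ would have the colour of $u$. This excludes a fixed $(r+1)$-chromatic subgraph from $G$.

Let $\gamma=1/(10r^3)$. Repeatedly delete from $G$ a vertex whose degree is less than $1-\frac1r-\gamma$ times the current order. Let $G'$ be the final graph, of order $n'=n-s$. Then
\begin{equation}\label{eq:del}
e(G')\geq\Bigl(1-\frac1r\Bigr)\frac{n'^2}2+\frac{\gamma sn}2+\mu-2\varepsilon n^{3/2},
\end{equation}
so $s=o(n)$ by the Erd\H{o}s--Stone theorem.

The minimum degree of $G'$ exceeds $n'/3+r$, so an $r$-clique of $G'$ has at most two common neighbours in $G'$. The degrees in an $(r+1)$-clique would therefore sum to at most $(r-1)n'+O(1)$, which is less than $(r+1)(1-\frac1r-\gamma)n'$. So $G'$ is $K_{r+1}$-free, and hence $r$-partite, with parts $U_1,\dots,U_r$.

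By the degree condition, each part has at least $n'/(2r)$ vertices, and each vertex of $G'$ has at most $r\gamma n'$ non-neighbours in the other parts. Let $\mu'$ be the number of non-edges of $G'$ between different parts. By~\eqref{eq:del},
\[
\tfrac12\gamma sn+\mu+\mu'\leq2\varepsilon n^{3/2}.
\]
Choose $v\in U_2$ with at most $\mu'/|U_2|$ non-neighbours in $U_1$. Let $U=N_G(v)\cap U_1$, and let $X$ consist of $U_1\setminus U$ and the $s$ deleted vertices. Then $|X|=O(\varepsilon\sqrt n)$ and $|U|\geq n/(3r)$.

\begin{claim}\label{clm:Xu}
For every $u\in U$, there is a set $X_u\subseteq X$ such that $D[U\cup X_u]$ has a directed cycle and $D[U\cup X_u]-u$ has none.
\end{claim}
\begin{proofclaim}
Take an $(r+1)$-dicolouring of $D\setminus uv$. It is proper on $G\setminus uv$, and it gives $u$ and $v$ the same colour. The most frequent colour in $U_i$ occurs there at least $n'/(3r^2)>r\gamma n'+1$ times, so it occurs in no other part. Call it $i$. The colour of $u$ and $v$ is then the remaining one.

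All vertices of $U\setminus\{u\}$ are neighbours of $v$ in $G$, so they have colour $1$. Hence the class of colour $1$ is $(U\setminus\{u\})\cup X_u$ for some $X_u\subseteq X$. Adding $u$ to this class creates a directed cycle, since $D$ has no $(r+1)$-dicolouring.
\end{proofclaim}

In particular, $D[U]-u$ is acyclic for every $u\in U$. So $D[U]$ is acyclic or is a directed cycle, and the latter is excluded by $\mu=o(n^2)$. Identify $U$ with $\{1,\dots,|U|\}$ so that all its arcs go upwards. Let $b=4\mu/|U|=O(\varepsilon\sqrt n)$. Call a vertex of $U$ {\it typical} if it is non-adjacent in $D$ to at most $b$ other vertices of $U$. At least half of $U$ is typical.

For $z\in X$, let $\alpha(z)$ be the least typical vertex reachable from $z$ in $D[U\cup\{z\}]$, and let $\beta(z)$ be the greatest typical vertex from which $z$ is reachable there, when these exist.

Let $u$ be typical. A cycle given by Claim~\ref{clm:Xu} passes through $u$ along a stretch with interior in $U$, from some $z\in X_u$ to some $y\in X_u$, possibly with $y=z$. Thus $\alpha(z)\leq u\leq\beta(y)$. Suppose that $\alpha(z)+2b+1<u<\beta(y)$. Then some vertex strictly between $\alpha(z)$ and $u$ is adjacent to both $\alpha(z)$ and $\beta(y)$. This gives a route from $z$ to $y$ through $U\setminus\{u\}$, and hence a directed cycle in $D[U\cup X_u]-u$, a contradiction.

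So every typical vertex equals some $\beta(y)$ or lies in some interval $[\alpha(z),\alpha(z)+2b+1]$. It follows that
\[
\frac n{6r}\leq\frac{|U|}2\leq(2b+3)|X|=O(\varepsilon^2n+\sqrt n),
\]
which is false for small $\varepsilon$.
\end{proof}

\section{Conclusion}\label{sec:conc}

The finiteness proved in~\cite{HHP} holds for no larger value of $k$. Our $4$-dicritical tournaments are extremely large, however. It would be interesting to know the least $n_0$ such that one exists of every order $n\geq n_0$, and to find a simple infinite family, for instance a vertex-transitive one.

Theorem~\ref{thm:max} leaves open the coefficient of $n^{3/2}$. Both halves of its proof balance the non-adjacent pairs inside the parts against the vertices outside them. This suggests that the coefficient exists and that it can be computed.

\end{document}
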